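\documentclass[aps,prd,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Ghosts in self-accelerating universes from the Friedmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-accelerating branch of the Dvali-Gabadadze-Porrati (DGP) model has a ghost, which survives the addition of a Gauss-Bonnet term to the bulk. We show that both facts are instances of a criterion that refers to no action, field content or bulk geometry. On any spatially flat Friedmann background, let $G_c$ be the Newton constant with which the expansion rate responds to matter, and $G_T$ that of the tensor modes. If signals have a finite speed and the metric response is no more singular than in a two-derivative theory, a short conserved pulse deposits an energy proportional to $G_T-G_c$. There is therefore a ghost whenever $G_c>G_T$. At constant Planck mass, every such theory with the self-accelerating DGP Friedmann equation has a ghost, and the Dvali-Turner equation has a ghost-free realization exactly when its exponent is not positive. For the Gauss-Bonnet brane we settle the critical case $m^2=2H^2$, explain why the ghost is tied to the branch, and show that an $f(R)$ term on the brane does not remove it.
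\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Supernova observations show that the expansion of the Universe is accelerating \cite{SN}. One may account for this with a new form of energy or with a change in the law of gravity at large distances (see Ref.~\cite{review} for a review). The best-known example of the second approach is the brane-world model of Dvali, Gabadadze and Porrati (DGP) \cite{DGP}. Its Friedmann equation has a branch that accelerates without any vacuum energy \cite{Deffayet}.

This branch contains a ghost \cite{LPR,Koyama,GKS,CGKP}. On a de Sitter brane with Hubble parameter $H$, the ghost is the helicity-0 part of the lightest Kaluza-Klein (KK) graviton if its mass violates the Higuchi bound $m^2\geq2H^2$ \cite{Higuchi}. For larger masses it is the brane-bending mode, and the critical mass needs a separate analysis \cite{GKS}.

Possible cures have been tested one at a time. The ghost survives a second, stabilized brane \cite{IKT} and an asymmetric bulk \cite{KPS}. Liu, Izumi, Bouhmadi-L\'opez and Chen \cite{LIBC} showed that it also survives a Gauss-Bonnet (GB) term in the bulk, provided that no KK mode has the critical mass. They left the critical case open. They also noticed, without an explanation, that a term in the scalar kinetic coefficient changes sign exactly where the branches meet, and they asked whether a brane $f(R)$ action \cite{fR} could help. It has been suggested that ghosts may be a generic price of self-acceleration \cite{MK}, but each of the results above starts from a particular action.

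The purpose of this paper is to remove the action from the argument. The homogeneous equations of a theory define two Newton constants: $G_c$, which governs the response of the expansion rate, and $G_T$, which governs that of the shear. We prove that a causal theory, in the sense made precise in Sec.~\ref{model}, can be free of ghosts only if
\begin{equation}
G_c\leq G_T .\label{main}
\end{equation}
This holds at every time on any flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) background, with any matter, any additional fields and any number of extra dimensions. Lorentz invariance is not assumed. The ghost of Ref.~\cite{LIBC} follows as a special case, now with the critical mass included.

Several earlier results point in this direction. In flat space, Lorentz invariance and spectral positivity constrain the extra graviton polarizations \cite{Dvali}. On cosmological backgrounds, ghosts have been read off from homogeneous equations in massive gravity and bigravity \cite{FT}. Stable attractors of kinetic gravity braiding are known to be phantom-like \cite{DPSV}, and the ghost window $1/3<\lambda<1$ of Ho\v{r}ava gravity \cite{BPS} is the range in which (\ref{main}) fails. These cosmological results all concern given Lagrangians, and we are not aware of a general proof of (\ref{main}). Our method is a gravitational version of the Thomas-Reiche-Kuhn sum rule. We combine it with the regularity in spatial momentum that follows from causality, which has been studied for non-gravitational response functions in Refs.~\cite{DNTV,CLSZ}.

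In Sec.~\ref{model} we specify the class of theories and define $G_c$ and $G_T$. In Sec.~\ref{pert} we derive the short-time response and construct a conserved pulse. In Sec.~\ref{energy} we compute the energy of the pulse, obtain (\ref{main}), and show that it is optimal. Section~\ref{brane} treats the de Sitter brane, and Sec.~\ref{summary} is a summary. Two calculations are given in the appendices.

\section{The model}\label{model}

We consider any theory in which matter couples to a four-dimensional metric, fundamental or induced, and a homogeneous and isotropic solution with flat spatial sections. In the synchronous gauge the perturbed metric is
\begin{equation}
ds^2=a^2(\eta)\left[-d\eta^2+(\delta_{ij}+h_{ij})dx^idx^j\right].
\end{equation}
A prime denotes $d/d\eta$, and $\cH=a'/a$. We pick an arbitrary time $\eta_0$ and set $a(\eta_0)=1$.

We disturb the solution with a weak conserved probe $T^{\mu\nu}$. With $\cT^{\mu\nu}=a^6T^{\mu\nu}$ and $S_{ij}=\cT^{ij}$, the conservation law reads
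\begin{equation}
(\cT^{0i})'+\partial_jS_{ij}=0,\qquad
(\cT^{00})'+\partial_i\cT^{0i}=\cH\,(\cT^{00}-S_{ii}),\label{cons}
\end{equation}
and the coupling to gravity is $\frac12\int d^4x\,S_{ij}h_{ij}$. The stress $S_{ij}$ is free, and Eq.~(\ref{cons}) determines the other components if they vanish in the past.

All fields, including the background matter and any bulk, are unperturbed before the probe acts. Whatever their dynamics, its effect on the metric is contained in a retarded kernel,
\begin{equation}
h_{ij}(\eta,\bm k)=\int^{\eta}d\eta'\,\chi_{ij,kl}(\eta,\eta';\bm k)\,S_{kl}(\eta',\bm k).
\end{equation}
Below we suppress the indices and write a colon for their contraction.

Let $\Gamma$ be a rate such that $|\cH|\leq\Gamma$ and $|\cH'|\leq\Gamma^2$ between $\eta_0$ and $\eta_0+1/\Gamma$. For $\eta'\leq\eta$ in this interval, with $\tau=\eta-\eta'$, we make three assumptions.

(i) \emph{Finite speed.} In position space, $\chi$ vanishes for $|\bm x-\bm x'|>c\tau$. The constant $c$ is finite but may exceed the speed of light.

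(ii) \emph{Two-derivative behavior.} There are constants $G_*$, $N$ and $\ell\geq0$ such that, for all real $\bm k$,
\begin{equation}
|\chi(\eta,\eta';\bm k)|\leq G_*(\tau+\ell)(1+k\tau)^N .\label{bound}
\end{equation}

(iii) \emph{Homogeneous response.} There is a tensor $\cG$ such that
\begin{equation}
|\chi(\eta,\eta';\bm 0)-\tau\cG|\leq G_*\left[(\eta-\eta_0)\,\sigma(\eta-\eta_0)+\ell\right],\label{hom}
\end{equation}
where $\sigma$ is a nondecreasing function that tends to zero at the origin.

For $\ell=0$, condition (ii) says that the kernel scales like the wave propagator $\sin(k\tau)/k$, up to powers of $k\tau$. Condition (iii) says that an impulse produces a finite jump in $h_{ij}'$. The length $\ell$ leaves room for additional fields with masses above $1/\ell$, whose propagators are bounded by $\ell$. It may be set to zero on a first reading.

By isotropy, $\cG$ contains only two numbers,
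\begin{equation}
\cG_{ij,kl}=16\pi\left(G_T\,\Pi_{ij,kl}-\tfrac16G_c\,\delta_{ij}\delta_{kl}\right),\label{G}
\end{equation}
where $\Pi$ projects onto symmetric traceless tensors. In general relativity $G_T=G_c=G$.

Both numbers can be found from the homogeneous equations alone. If the shear has the kinetic term $\frac18M^2a^3\dot h_{ij}^2$, where a dot is a derivative in cosmic time, then $8\pi G_T=1/M^2$. A pressure impulse $I=\int p\,dt$ changes the Hubble parameter by $-4\pi G_cI$, according to Eq.~(\ref{G}). Suppose that the theory has, for arbitrary conserved matter, a Friedmann equation
\begin{equation}
\rho=F(H^2,Y).\label{Fr}
\end{equation}
Here $Y$ stands for any variables that are continuous across the impulse, such as the scale factor or a bulk mass. The impulse changes $\rho$ by $-3HI$. For $H\neq0$ we therefore have
\begin{equation}
\frac{8\pi G_c}{3}=\left(\frac{\partial F}{\partial H^2}\right)^{-1}.\label{Gc}
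\end{equation}

Our main example is the model of Ref.~\cite{LIBC}. Its bulk Lagrangian is $(\mathcal R-2\Lambda_5+\alpha\mathcal L_{\rm GB})/2\kappa_5^2$, and its $Z_2$-symmetric brane has the Lagrangian $\gamma R/2\kappa_4^2-\lambda$. The bulk is anti-de Sitter space with curvature scale $\mu$, and $r_c=\kappa_5^2/2\kappa_4^2$. On the branches where the warp factor grows away from the brane, the Friedmann equation is
\begin{equation}
\frac{\kappa_5^2}{6}(\lambda+\rho)=\gamma r_cH^2-\left[1+\frac{8\alpha}3\left(H^2-\frac{\mu^2}2\right)\right]\cK,\qquad \cK=\sqrt{H^2+\mu^2}.\label{FrGB}
\end{equation}
It is useful to define
\begin{equation}
A=1-4\alpha\mu^2,\qquad B=\gamma r_c-4\alpha\cK,\qquad \Delta=2B\cK-A .
\end{equation}
Stability of the bulk requires $A>0$. The derivative of the right-hand side of Eq.~(\ref{FrGB}) with respect to $H^2$ is $\Delta/2\cK$, so that
\begin{equation}
8\pi G_c=\frac{\kappa_5^2\,\cK}{\Delta}.\label{GcGB}
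\end{equation}
The self-accelerating branch is the range $\Delta>0$, in which $B>0$ as well. The other two branches of Eq.~(\ref{FrGB}) have $\Delta<0$.

\section{Perturbed equations}\label{pert}

We first show that, at short times, a mode of finite wave number responds like the homogeneous mode. Let $\theta(\bm x)$ be a smooth function of compact support that equals one near the ball $|\bm x|\leq c$. By (i), multiplying the position-space kernel by $\theta((\bm x-\bm x')/\tau)$ does not change it. In Fourier space this identity reads
\begin{equation}
\chi(\eta,\eta';\bm k)=\int\frac{d^3p}{(2\pi)^3}\,\chi(\eta,\eta';\bm p/\tau)\,\hat\theta(\tau\bm k-\bm p).
\end{equation}
We subtract the same identity at $\bm k=0$ and use Eq.~(\ref{bound}). For $k\tau\leq1$, the difference $\hat\theta(\tau\bm k-\bm p)-\hat\theta(-\bm p)$ is bounded by $k\tau$ times a rapidly decreasing function of $p$. Hence
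\begin{equation}
|\chi(\eta,\eta';\bm k)-\chi(\eta,\eta';\bm 0)|\leq CG_*(\tau+\ell)\,k\tau\qquad(k\tau\leq1).\label{cont}
\end{equation}
From here on, $C$ denotes constants that depend only on $c$, $N$ and the pulse profile chosen below.

Next we need a probe that can be switched on and off and that measures a gauge-invariant quantity. Write the scalar part of the perturbation as $h_{ij}=-2\psi\delta_{ij}+2\partial_i\partial_jE$, and define
\begin{equation}
P_{ij}=\delta_{ij}-\hat k_i\hat k_j,\qquad Q_{ij}=\hat k_i\hat k_j-\tfrac12P_{ij}.
\end{equation}
Then $P:h=-4\psi$ and $Q:h=-2k^2E$. The gauge-invariant Bardeen potential \cite{Bardeen} is
\begin{equation}
\Psi=\psi+\cH E'=-\frac14\,P:h-\frac{\cH}{2k^2}\,Q:h'.
\end{equation}
For any smooth function $j(\eta)$ of compact support, consider the probe
\begin{equation}
S[j]=-\frac j2\,P+\frac{(\cH j)'}{k^2}\,Q,\qquad
\cT^{0i}=-i\,\cH j\,\frac{k_i}{k^2},\qquad \cT^{00}=0,\label{probe}
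\end{equation}
with spatial dependence $e^{i\bm k\cdot\bm x}$. We have $S_{ii}=-j$, $k_lS_{il}=(\cH j)'k_i/k^2$ and $ik_i\cT^{0i}=\cH j$, so both equations (\ref{cons}) hold exactly. All components vanish outside the support of $j$. An integration by parts gives
\begin{equation}
\frac12\int d\eta\;S[j]:h=\int d\eta\;j\,\Psi .\label{coupling}
\end{equation}
Thus $j$ is an external force conjugate to $\Psi$.

We take this force to be a short pulse of unit impulse,
\begin{equation}
j(\eta)=\frac1{\tau_0}\,\varphi\!\left(\frac{\eta-\eta_0}{\tau_0}\right),\qquad \tau_0=\frac{\varepsilon}{k}.
\end{equation}
Here $\varphi$ is a fixed smooth real function supported in $(0,1)$ with $\int\varphi=1$, and $0<\varepsilon\leq1$. The wave number is taken in the window
\begin{equation}
\Gamma/\varepsilon^2\leq k\leq\varepsilon^2/\ell ,\label{window}
\end{equation}
which has no upper end when $\ell=0$. In this window
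\begin{equation}
\Gamma\tau_0\leq\varepsilon^3,\qquad \frac{\Gamma}{k^2\tau_0}\leq\varepsilon,\qquad \ell\leq\varepsilon\tau_0 .\label{small}
\end{equation}
While the pulse acts, Eqs.~(\ref{bound}), (\ref{hom}) and (\ref{cont}) give
\begin{equation}
|\chi|\leq CG_*\tau_0,\qquad |\chi-\tau\cG|\leq CG_*\tau_0\left[\varepsilon+\sigma(\tau_0)\right].\label{kernel}
\end{equation}
Let $\|\cdot\|$ denote the integral of the absolute value over $\eta$. Then $\|j\|\leq C$ and $\|j'\|\leq C/\tau_0$, and Eq.~(\ref{small}) shows that the $Q$ term of the probe is small:
\begin{equation}
\left\|S[j]+\tfrac12jP\right\|\leq C\varepsilon,\qquad
\left\|S[j']+\tfrac12j'P\right\|\leq C\varepsilon/\tau_0 .\label{rem}
\end{equation}

\section{Energy and existence of ghosts}\label{energy}

The work done by the force is the gauge-invariant quantity
\begin{equation}
W_{\bm k}={\rm Re}\int d\eta\;j\,\Psi'.
\end{equation}
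The perturbations are unexcited before the pulse, and the background is frozen during it up to a fraction $\varepsilon^3$. Thus $W_{\bm k}$ is the energy left in the perturbations. Different wave vectors contribute additively, so localized wave packets can be formed from them.

We say that there is a ghost if, for a fixed pulse shape, $W_{\bm k}$ is negative and stays away from zero at short wavelengths. This is the usual notion of a negative-energy excitation. For example, suppose that the constraints can be solved to give $L=\frac12q'\cdot Zq'-\frac12k^2q\cdot Vq+j\,v\cdot q$, with $\Psi=v\cdot q$. Then $W_{\bm k}=\frac12v\cdot Z^{-1}v+O(\varepsilon^2)$, and a negative limit as $\varepsilon\to0$ means that the kinetic matrix $Z$ has a negative eigenvalue. In Sec.~\ref{brane} we also compare the definition with the spectral one used in Ref.~\cite{LIBC}.

To compute $W_{\bm k}$, we integrate by parts and apply Eq.~(\ref{coupling}) to $j'$:
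\begin{equation}
W_{\bm k}=-\frac12\,{\rm Re}\int d\eta\int^\eta d\eta'\;S[j'](\eta):\chi(\eta,\eta';\bm k):S[j](\eta').
\end{equation}
By Eq.~(\ref{rem}) and the first bound in Eq.~(\ref{kernel}), dropping the $Q$ terms changes this by at most $CG_*\varepsilon$. By the second bound, replacing $\chi$ with $\tau\cG$ changes it by at most $CG_*[\varepsilon+\sigma(\tau_0)]$. What remains is
\begin{equation}
-\frac18\,(P:\cG:P)\int d\eta\int^\eta d\eta'\,j'(\eta)\,(\eta-\eta')\,j(\eta')
=\frac18\,(P:\cG:P)\int d\eta\,j(\eta)\int^\eta d\eta'j(\eta')=\frac1{16}\,P:\cG:P .
\end{equation}
Finally, $P:\Pi:P=2-\frac43=\frac23$ and $(P_{ii})^2=4$, so Eq.~(\ref{G}) gives $P:\cG:P=\frac{32\pi}3(G_T-G_c)$. We have proved our main result.

\emph{In any theory obeying (i)--(iii), and for all $\bm k$ in the window (\ref{window}),}
\begin{equation}
\left|W_{\bm k}-\frac{2\pi}3\,(G_T-G_c)\right|\leq CG_*\left[\varepsilon+\sigma(\varepsilon/k)\right].\label{W}
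\end{equation}
\emph{If $G_c>G_T$, a small fixed $\varepsilon$ makes $W_{\bm k}$ negative and bounded away from zero for every sufficiently large $k$ in the window. The background then has a ghost.}

The wave number at which the ghost sets in is independent of $\ell$. Sufficiently heavy fields therefore cannot remove it. Equation~(\ref{W}) also fixes its net coupling, so the ghost cannot be made weakly coupled to matter without changing the homogeneous equations.

We now apply this to a Friedmann equation of the form (\ref{Fr}). By Eq.~(\ref{Gc}), there is a ghost whenever
\begin{equation}
0<\frac{\partial F}{\partial H^2}<3M^2 .\label{crit}
\end{equation}
If $M$ is constant, we may write the equation as $3M^2H^2=\rho+\rho_{\rm DE}(H^2,Y)$. On a branch where $H^2$ increases with $\rho$, the absence of ghosts then requires
\begin{equation}
\nu\equiv\frac1{3M^2}\frac{\partial\rho_{\rm DE}}{\partial H^2}\leq0 .\label{nu}
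\end{equation}
Suppose that $\rho_{\rm DE}$ is positive and depends on $H$ alone, and that matter obeys the null energy condition, so that $H$ decreases with time. Then Eq.~(\ref{nu}) says that the effective equation of state has $w_{\rm eff}\leq-1$.

An important case is the equation of Dvali and Turner \cite{DT},
\begin{equation}
H^2-H_*^{\,2-n}H^n=\frac{\rho}{3M^2},\qquad n<2,\label{DTeq}
\end{equation}
for which $\nu=\frac n2(H_*/H)^{2-n}$. For $0<n<2$ and $\rho\geq0$ we have $0<\nu<1$. Hence every theory that obeys (i)--(iii) and has this Friedmann equation with constant $M$ has a ghost at all epochs. This includes the self-accelerating DGP equation, $n=1$, whether or not it comes from a brane. It matters here that Eq.~(\ref{DTeq}) is a law valid for all matter. Quintessence can imitate one of its solutions, but has $G_c=G_T$.

The result is optimal in three respects.

First, no stronger inequality between $G_c$ and $G_T$ holds. Brans-Dicke theory has $G_T-G_c=3G_T/(2\omega+3)$. Its ghost-free range $\omega>-3/2$ produces every value $G_c<G_T$, and general relativity gives equality.

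Second, Eq.~(\ref{nu}) is the only obstruction, apart from the borderline $\nu=0$. In Appendix~\ref{appB} we realize any law $\rho_{\rm DE}(H^2)$ with $\nu<0$, near any given $H$, by a theory with finite speeds and no ghost or gradient instability. For Eq.~(\ref{DTeq}) with $n<0$ the construction covers all $\rho\geq0$, while $n=0$ is a cosmological constant. The Dvali-Turner equation thus has a causal ghost-free realization with constant $M$ if and only if $n\leq0$.

Third, condition (i) cannot be dropped. The cuscuton with an exponential potential has the self-accelerating DGP Friedmann equation, a constant $M$, and no scalar wave at all \cite{cuscuton}. Its perturbation obeys an elliptic equation, so its response is instantaneous.

\section{Ghosts on the de Sitter brane}\label{brane}

We return to the model of Ref.~\cite{LIBC}. In Appendix~\ref{appA} we verify (i)--(iii), with $c=1$ and $\ell=0$, for every de Sitter solution on the self-accelerating branch. We find $8\pi G_T=\kappa_5^2/2B$ and recover Eq.~(\ref{GcGB}) independently. Therefore
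\begin{equation}
8\pi(G_T-G_c)=-\frac{\kappa_5^2\,A}{2B\Delta}<0 .\label{gap}
\end{equation}
For $\alpha=\mu=0$ and $\gamma=1$ this is $\kappa_4^2/(1-2Hr_c)$, which has the sign known from the DGP model \cite{LPR}.

Equation~(\ref{gap}) makes no reference to the KK masses. \emph{The whole self-accelerating branch has a ghost, including the critical case $m^2=2H^2$.} Moreover, at large $k$ the pulse is over before its field has traveled any fixed distance into the bulk. Any change that leaves a slab around the brane intact, such as further branes, distant fields or other boundary conditions at infinity, therefore leaves $W_{\bm k}$ and the ghost unchanged.

When the background is de Sitter invariant, (\ref{main}) can be strengthened. Suppose, in any theory, that the response is a superposition of spin-2 and spin-0 exchanges,
\begin{equation}
\delta g_{\mu\nu}=\int d\varrho_2(m^2)\,h^{(m)}_{\mu\nu}-\frac{8\pi}3\,g_{\mu\nu}\int d\varrho_0(m_s^2)\,\frac1{\square-m_s^2}\,T .\label{spec}
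\end{equation}
Here $h^{(m)}_{\mu\nu}$ is the Fierz-Pauli solution with unit Newton constant and mass $m\geq0$, $m^2\neq2H^2$. For $m=0$ it is the Einstein solution, whose weight we call $G_0$. We assume that the integrals below converge absolutely. The spectrum is ghost-free if both measures are non-negative and $d\varrho_2$ has no weight in $0<m^2<2H^2$.

The Fierz-Pauli constraints are $\nabla^\mu h_{\mu\nu}=\nabla_\nu h$ and $h=-16\pi T/[3(m^2-2H^2)]$. They give $\delta R=-3H^2h=16\pi H^2T/(m^2-2H^2)$, and this formula is also correct for $m=0$. A perturbation $g_{\mu\nu}\phi$ has $\delta R=-3(\square+4H^2)\phi$. A scalar exchange thus contributes $8\pi T$ per unit weight, plus a term that stays bounded under an impulse. Since $R=6\dot H+12H^2$ in a homogeneous universe, the impulsive part of $\delta R$ must equal $-8\pi G_cT$. We obtain
\begin{equation}
G_T=\int d\varrho_2,\qquad
G_c=G_0-\int_{m>0}\frac{2H^2\,d\varrho_2}{m^2-2H^2}-\int d\varrho_0 .\label{sum}
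\end{equation}

It follows that $G_T-G_c=\int m^2d\varrho_2/(m^2-2H^2)+\int d\varrho_0$. A negative $W_{\bm k}$ therefore requires a ghost in the spectral sense, as it should. Equation~(\ref{sum}) also shows more. \emph{A ghost-free spectrum has $G_c\leq G_0$. If there is no massless graviton and the response is nonzero, it has $G_c<0$, whatever the value of $G_T$.} For such theories a running Planck mass offers no escape.

This explains the observation of Ref.~\cite{LIBC}. Their model has $G_0=0$ and a single scalar, the brane-bending mode. Equation~(\ref{sum}) then fixes the weight of that mode to be
\begin{equation}
-G_c-\int\frac{2H^2\,d\varrho_2}{m^2-2H^2}.
\end{equation}
Up to a factor $-\kappa_5^2/8\pi$, this is the bracket in their scalar kinetic coefficient $\beta_s$. The term that changes sign with the branch is $G_c\propto dH^2/d\rho$, and branches meet precisely where $d\rho/dH^2$ passes through zero. (For an Einstein bulk, this derivative already appears in Ref.~\cite{KPS}.) The second term has a pole at $m^2=2H^2$, which is why the ghost passes from one sector to the other at that mass.

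Finally, we replace $\gamma R$ on the brane by $f(R)$. About a de Sitter solution, the quadratic action is the previous one with $\gamma=f_R$ and a shifted tension, plus $(f_{RR}/4\kappa_4^2)\int\sqrt{-g}\,(\delta R)^2$. In what follows $G_c$ denotes the value (\ref{GcGB}) with this $\gamma$, and we assume $\Delta\neq0$ and $f_{RR}\neq0$. The new term acts as a conserved source
\begin{equation}
\left[\nabla_\mu\nabla_\nu-g_{\mu\nu}(\square+3H^2)\right]\zeta,\qquad \zeta=f_{RR}\,\delta R/\kappa_4^2 .
\end{equation}
By Eqs.~(\ref{A1}) and (\ref{A2}), such a source gives $\Sigma_{\mu\nu}=0$ and $\delta g_{\mu\nu}=-8\pi G_c\,\zeta\,g_{\mu\nu}$. Together with matter it gives $\delta R=-8\pi G_c[T-3(\square+4H^2)\zeta]$. Solving for $\zeta$, we find that the response is the previous one plus
\begin{equation}
-\frac{8\pi G_c}3\,g_{\mu\nu}\,\frac1{\square-m_s^2}\,T,\qquad m_s^2+4H^2=\frac{\kappa_4^2}{24\pi G_cf_{RR}} .
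\end{equation}
This is a new scalar of weight $G_c$, whose mass differs from that of the brane-bending mode.

If $\Delta<0$, the weight is negative and the new scalar is a ghost. If $\Delta>0$, the source-free solutions of the previous model have $\delta R=0$. They remain solutions with the same energy, so the ghost (\ref{gap}) persists. \emph{With $f_{RR}\neq0$, all three branches of Eq.~(\ref{FrGB}) have a ghost.}

\section{Summary}\label{summary}

We have shown that the ghost of the self-accelerating DGP branch can be detected from the homogeneous equations alone. Finite propagation speed forces the short-time response of every mode to agree with that of the homogeneous mode. A short conserved pulse then deposits the energy $\frac{2\pi}3(G_T-G_c)$, so a ghost is present whenever the expansion rate responds to matter more strongly than the shear does.

At constant Planck mass, and on branches where $H^2$ grows with $\rho$, this rules out every causal ghost-free realization of a Friedmann equation whose effective dark energy increases with $H$. Laws in which it decreases can be realized near any given $H$. For the Gauss-Bonnet brane, the criterion covers the critical mass and any change of the bulk away from the brane. The de Sitter sum rule accounts for the link between ghosts and branches, and an $f(R)$ term gives a ghost on all three branches with a growing warp factor.

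Our results concern linear perturbations of flat FLRW backgrounds, and they do not address screened regions around massive bodies. The inequality (\ref{main}) is necessary for the absence of ghosts but not sufficient, as the $f(R)$ example shows. Within these limits, a causal theory with a self-accelerating equation of the DGP type can avoid the ghost only if its tensor Planck mass runs so that $3M^2\leq\partial F/\partial H^2$, or if it violates (ii) or (iii). If its vacuum is de Sitter invariant and has the form (\ref{spec}), it must also contain a massless graviton.

\appendix

\section{Response of the de Sitter brane}\label{appA}

We start from the solution in Sec.~III of Ref.~\cite{LIBC}, before it is split into spin sectors. Up to a gauge transformation,
\begin{align}
\delta g_{\mu\nu}&=-16\pi\int\frac{d\varrho_2}{\square-2H^2-m^2}\,\Sigma_{\mu\nu}+2\cK\,\xi\,g_{\mu\nu},\label{A1}\\
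\Sigma_{\mu\nu}&=\hat T_{\mu\nu}+\frac{2\Delta}{\kappa_5^2}\,\hat D_{\mu\nu}\xi,\qquad (\square+4H^2)\,\xi=\frac{\kappa_5^2}{6\Delta}\,T .\label{A2}
\end{align}
Here $\hat T_{\mu\nu}$ and $\hat D_{\mu\nu}$ are the traceless parts of $T_{\mu\nu}$ and $\nabla_\mu\nabla_\nu$, and all inverses are retarded. The measure is $d\varrho_2=\kappa_5^2u_m^2(0)\,dm/8\pi$. The $u_m(y)$ are the orthonormal KK modes, which have $m^2\geq0$. Their scalar product consists of a positive bulk integral and the brane term $2B\,u(0)\tilde u(0)$.

For $B>0$, apply Parseval's identity to the function that equals one at $y=0$ and zero elsewhere. This gives $2B=4B^2\int u_m^2(0)\,dm$, a completeness relation of the kind discussed in Ref.~\cite{Miao}. The total weight is therefore finite,
\begin{equation}
\int d\varrho_2=\frac{\kappa_5^2}{16\pi B}.\label{A3}
\end{equation}
We now use the identity $\square\hat D_{\mu\nu}=\hat D_{\mu\nu}(\square+8H^2)$ on scalars and drop the pure gauge term proportional to $\nabla_\mu\nabla_\nu$. The result is
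\begin{align}
\delta g_{\mu\nu}={}&-16\pi\int d\varrho_2\left[\frac1{\square-2H^2-m^2}\,\hat T_{\mu\nu}
-\frac{g_{\mu\nu}}{12}\,\frac1{\square+6H^2-m^2}\left(1-\frac{4H^2}{\square+4H^2}\right)T\right]\nonumber\\
&+\frac{\kappa_5^2\cK}{3\Delta}\,g_{\mu\nu}\,\frac1{\square+4H^2}\,T .\label{A4}
\end{align}
Nothing in this expression is singular at $m^2=2H^2$.

Each Green's operator in Eq.~(\ref{A4}) is supported in the light cone. Solving Eq.~(\ref{cons}) and transforming to the synchronous gauge involve only spatial derivatives and retarded time integrals, which preserve this support. This proves (i) with $c=1$.

For (ii), consider one Fourier mode in an orthonormal frame. Each inverse in Eq.~(\ref{A4}) solves a system of the form
\begin{equation}
U''+(k^2+a^2m^2)\,U=O(\Gamma)\,U'+O(\Gamma k+\Gamma^2)\,U+J,
\end{equation}
where the coefficients on the right do not depend on $m$. The quantity $e=[\,|U'|^2+(k^2+a^2m^2+\Gamma^2)|U|^2]^{1/2}$ obeys $e'\leq C\Gamma e+|J|$. Hence $|U(\eta)|\leq C\int^\eta(\eta-\eta')|J|\,d\eta'$, uniformly in $k$ and $m$.

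A unit impulse in $S_{ij}$ produces $\cT^{0i}=O(k)$ and $\cT^{00}=O(\Gamma+k^2\tau)$. With Eq.~(\ref{A3}), it follows that $|\delta g_{\mu\nu}|\leq G_*\tau(1+k\tau)^2$ for a suitable $G_*$. Removing $\delta g_{00}$ and $\delta g_{0i}$ adds to $h_{ij}$ terms of order $k\int\delta g_{0i}$, $\Gamma\int\delta g_{00}$ and $k^2\iint\delta g_{00}$. This proves (ii) with $N=4$ and $\ell=0$.

At $\bm k=0$, each single inverse acting on the impulse gives $-\tau$. The error is at most $Ct\min(1,\Gamma t+m^2t^2)$, where $t=\eta-\eta_0$. Its integral over the finite measure $d\varrho_2$ is $o(t)$ by dominated convergence. The double inverse, the component $\cT^{00}$ and the gauge transformation contribute $O(\Gamma t^2)$. Thus
\begin{equation}
h_{ij}=\frac{\kappa_5^2}{B}\,\tau\left(S_{ij}-\tfrac13\delta_{ij}S_{ll}\right)-\frac{\kappa_5^2\cK}{3\Delta}\,\tau\,\delta_{ij}S_{ll}+o(t).
\end{equation}
This is (iii), with $8\pi G_T=\kappa_5^2/2B$ and with $G_c$ as in Eq.~(\ref{GcGB}).

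\section{Ghost-free realization of a Friedmann equation}\label{appB}

We use the shift-symmetric braiding models of Ref.~\cite{DPSV}. Particular models of this kind are known to give Eq.~(\ref{DTeq}) with negative exponents \cite{KY}. The Lagrangian is $\frac12M^2R+K(X)-G_3(X)\square\phi$, with $X=\dot\phi^2/2$ on the background. The shift charge density $\mathcal J=\dot\phi K_X+6HXG_{3X}$ scales as $a^{-3}$, and the energy density of the scalar is $\dot\phi\mathcal J-K$.

Given a smooth $\rho_{\rm DE}(H^2)$ and a monotonic function $X(H)>0$, we define
\begin{equation}
K=-\rho_{\rm DE},\qquad G_{3X}=-\frac{K_X}{3H\dot\phi},\qquad \dot\phi=\sqrt{2X}.
\end{equation}
The solutions with $\mathcal J=0$ then obey the prescribed Friedmann equation for any matter.

The tensor modes are those of general relativity. According to Ref.~\cite{BS}, the scalar mode is stable if $D=\alpha_K+\frac32\alpha_B^2>0$ and $c_s^2>0$, where
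\begin{gather}
HM^2\alpha_B=2\dot\phi XG_{3X},\qquad
H^2M^2\alpha_K=2X(K_X+2XK_{XX})+12H\dot\phi X(G_{3X}+XG_{3XX}),\\
Dc_s^2=(2-\alpha_B)\left(\frac{\alpha_B}2-\frac{\dot H}{H^2}\right)+\frac{\dot\alpha_B}H-\frac{\rho+p}{M^2H^2}.
\end{gather}
Let $s=d\ln H/d\ln X$. The condition $\mathcal J=0$ and its derivative with respect to $X$ give $\alpha_B=4s\nu$ and $\alpha_K=-6s\alpha_B$. The Friedmann equation gives $\rho+p=-2M^2(1-\nu)\dot H$. Therefore
\begin{equation}
D=\frac32\alpha_B^2\left(1-\frac1\nu\right),\qquad
Dc_s^2=\alpha_B\left(1-\frac{\alpha_B}2\right)+\frac{\dot H}{H^2}\left[\frac{d(H\alpha_B)}{dH}-2\nu\right].
\end{equation}

For $\nu<0$, choose $\alpha_B(H)$ to solve $d(H\alpha_B)/dH=2\nu$ with $0<\alpha_B<2$. This is always possible near a given $H$. Then determine $X(H)$ from $d\ln X/d\ln H=4\nu/\alpha_B$, which makes it monotonic. Both $D$ and $c_s^2$ are now positive and finite, whatever the equation of state of the matter.

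For Eq.~(\ref{DTeq}) with $n<0$, the solution
\begin{equation}
\alpha_B=\frac{|n|}{1+|n|}\left(\frac{H_*}{H}\right)^{2-n}
\end{equation}
lies between $0$ and $1$ for all $H\geq H_*$. As a check on Eq.~(\ref{W}), these models have $G_T-G_c=\frac32G_T\alpha_B^2/D$, whose sign is that of the kinetic coefficient $D$.

\end{document}
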